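\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}

\title{Equality and strict inequality for the conformal spectrum of the
Hodge--de~Rham Laplacian in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
For a closed oriented $3$-manifold $M$, let $\mu_1^c(M,[g])$ be the infimum
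of the first eigenvalue of the Laplacian on coexact $1$-forms over the
unit-volume metrics conformal to $g$. Jammes proved that
$0<\mu_1^c(M,[g])\leq\mu_1^c(S^3,[g_{\rm can}])$. We show that equality
does not characterise the sphere. For infinitely many surfaces $\Sigma$, it
holds on a non-empty open set of conformal classes on $\Sigma\times S^1$,
where the infimum is not attained. This answers in the negative a question of
Wang and Zhang. On the other hand, if the triple cup product on $H^1(M;\R)$
vanishes, we prove that the inequality is strict except for the round sphere.
The curl--Yamabe problem then has a minimising solution in every conformal class.

\medskip
Keywords: differential forms, Laplacian, conformal metrics, Sobolev
inequalities, helicity.
}

\section{Introduction}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension
$n\geq3$. Write $0<\mu_{p,1}(M,g)\leq\mu_{p,2}(M,g)\leq\dots$ for the
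eigenvalues of the Hodge--de~Rham Laplacian on coexact $p$-forms, and set
\[
\mu_1^c(M,[g])=\inf_{\tilde g\in[g]}\mu_{[\frac n2],1}(M,\tilde g)
\Vol(M,\tilde g)^{\frac2n}.
\]
P.~Jammes introduced this invariant and bounded it on both sides:
\begin{theo}[\cite{Ja}]\label{th:J}
One has $0<\mu_1^c(M,[g])\leq\mu_1^c(S^n,[g_{\rm can}])$.
\end{theo}
His lower bound comes from a Sobolev constant which is not explicit, and he
does not determine when the upper bound is an equality.

We work in dimension $n=3$. An exact $2$-form $F\in L^{3/2}$ has a primitive
$a\in W^{1,3/2}\subset L^3$. Its \emph{energy} and \emph{helicity} are
\[
E_g(F)=\int_M|F|^{3/2}dv_g,\qquad H(F)=\int_Ma\wedge F .
\]
Both are conformally invariant, and so are the constants
\[
Y_\pm(M,[g])=\inf_{\pm H(F)>0}\frac{E_g(F)^{4/3}}{|H(F)|}.
\]
They are related to the spectrum by (see \cite{EGP,WZ1})
\begin{equation}\label{eq:muY}
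\mu_1^c(M,[g])=\min(Y_+,Y_-)^2 .
\end{equation}
Indeed, $\sqrt{\mu_{1,1}}$ is the minimum of $\|F\|_2^2/|H(F)|$, and
H\"older's inequality $E_g(F)^{4/3}\leq\|F\|_2^2\Vol^{1/3}$ tends to an
equality along the metrics $(|F|^2+\delta)^{1/2}g$ as $\delta\to0$.

The value of $Y_\pm$ on the sphere, a problem going back to T.~Rivi\`ere
\cite{Ri}, was recently found by G.~Wang and M.~Zhang. Put
\[
V=2\pi^2,\qquad Y_0=2V^{1/3}.
\]
Let $\xi$ be a unit Hopf $1$-form on $S^3$ with $*d\xi=2\xi$. We call
\emph{bubble} a pull-back of $*\xi$ by an orientation-preserving conformal
transformation. A bubble has energy $V$ and helicity $V/2$.
\begin{theo}[\cite{WZ1,WZ2}]\label{th:WZ}
\emph{(i)} On the round sphere, $Y_0|H(F)|\leq E(F)^{4/3}$. If $H(F)>0$,
equality holds exactly for the multiples of bubbles.

\emph{(ii)} For every $(M^3,g)$ one has $0<Y_\pm\leq Y_0$. If $Y_+<Y_0$,
then $Y_+$ is attained by a form $da$, where $a$ is H\"older continuous,
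smooth away from its zeros, and solves the curl--Yamabe equation $*da=2|a|a$.
\end{theo}
They prove the corresponding results for all $n\equiv3\pmod4$. They also
obtain the strict inequality when $n>3$ and $g$ is not locally conformally
flat \cite[Theorem~1.3]{WZ2}. The Yamabe problem suggests the following
question, which they pose in all these dimensions.
\begin{question}[\cite{WZ1}]\label{q}
Is $Y_+(M,[g])$ strictly smaller than its value on the round sphere whenever
$(M,g)$ is not conformally equivalent to that sphere?
\end{question}

We show that the answer is negative. The sharp inequality of the sphere holds,
with the same constant, on some products and on all their small perturbations.
\begin{theo}\label{th:A}
Let $\Sigma_j$ be closed oriented hyperbolic surfaces of area $A_j$ and
systole $2R_j$, whose Cheeger constants are at least $h_0>0$. Let $\eta_j>0$
satisfy
\begin{equation}\label{eq:hyp}
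\eta_je^{2R_j}\to\infty,\qquad \eta_j^2A_j\to0 .
\end{equation}
Let $M_j$ be the product of $\Sigma_j$ with a circle of length $2\pi-\eta_j$.
For $j$ large, every metric $g$ in some $C^\infty$-neighbourhood of the
product metric satisfies
\[
Y_0|H(F)|<E_g(F)^{4/3}
\]
for all non-zero exact $2$-forms $F\in L^{3/2}(M_j)$.
\end{theo}
Such sequences exist. The principal congruence covers of a compact arithmetic
surface studied by P.~Buser and P.~Sarnak \cite{BS} satisfy $A_j\to\infty$ and
$2R_j\geq\frac43\log A_j-O(1)$. Their first non-zero eigenvalue is at least
$3/16$, by Selberg's theorem and the Jacquet--Langlands correspondence
\cite{Se,JL}. Buser's inequality $\lambda_1\leq2h+10h^2$ \cite{Bu} then bounds
their Cheeger constants $h$ from below, and we may take $\eta_j=1/A_j$.
With (\ref{eq:muY}) and Theorem~\ref{th:WZ} we obtain:
\begin{cor}\label{cor:A}
For surfaces $\Sigma$ of arbitrarily large genus, $M=\Sigma\times S^1$ carries
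a non-empty open set of conformal classes on which $Y_+=Y_-=Y_0$ and neither
infimum is attained. Every metric $g$ in one of these classes satisfies
\[
\mu_{1,1}(M,g)\Vol(M,g)^{\frac23}>4(2\pi^2)^{\frac23}
=\mu_1^c(S^3,[g_{\rm can}]),
\]
and the constant is optimal in each class.
\end{cor}
\begin{rem}
This open set contains classes which are locally conformally flat and classes
which are not. In particular, the hypothesis $n>3$ cannot be removed from
\cite[Theorem~1.3]{WZ2}.
\end{rem}

The cohomology of $\Sigma\times S^1$ plays an essential part, as the second
theorem shows.
\begin{theo}\label{th:B}
Let $M$ be a closed connected oriented $3$-manifold such that
$c_1\cup c_2\cup c_3=0$ for all $c_1,c_2,c_3\in H^1(M;\R)$. If $(M,g)$ is not
conformally equivalent to the round sphere, then $Y_+<Y_0$ and $Y_-<Y_0$.
In particular, $\mu_1^c(M,[g])<\mu_1^c(S^3,[g_{\rm can}])$.
\end{theo}
The hypothesis holds when $b_1(M)\leq2$, and it is preserved by connected
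sums. Theorem~\ref{th:WZ} now gives:
\begin{cor}
On such a manifold, $Y_+$ and $Y_-$ are attained in every conformal class, and
the equation $*da=2|a|a$ has a non-zero solution for every metric.
\end{cor}
\begin{rem}
We do not decide which other manifolds with a non-zero triple product, such as
$T^3$, admit a case of equality. Nor do we treat Question~\ref{q} for $n>3$,
or exclude non-minimising solutions in Corollary~\ref{cor:A}.
\end{rem}

The proof of Theorem~\ref{th:B} follows the plan of R.~Schoen's solution of
the Yamabe problem \cite{Sc}, with a nonlinear substitute for the mass. Its
sign comes from comparing a product of closed $1$-forms with their conformal
norms, a device familiar in systolic geometry (see \cite{BK}). A phenomenon
similar to Corollary~\ref{cor:A} was found in CR geometry by J.-H.~Cheng,
A.~Malchiodi and P.~Yang \cite{CMY}, on the Rossi spheres.

Section~\ref{s:sphere} contains a stability estimate on $S^3$. We use it in
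Section~\ref{s:eq} to prove Theorem~\ref{th:A}. Theorem~\ref{th:B} is proved
in Section~\ref{s:strict}.

\section{Almost extremal forms on the sphere}\label{s:sphere}

Throughout, $c$ and $C$ denote positive constants which do not depend on the
index of the sequence under study. On $S^3$, for $H(F)>0$, set
\[
\mathcal D(F)=E(F)-(Y_0H(F))^{3/4}\geq0,\qquad
b(B,\Psi)=\frac{|\Psi|^2}{(|B|+|\Psi|)^{1/2}} .
\]
The integral of $b(B,\Psi)$ is conformally invariant.

Stability in Theorem~\ref{th:WZ}(i) is studied in \cite{WZ0}. We need the
precise form below, so we include a proof. It follows the scheme of Bianchi
and Egnell \cite{BE}, with a remainder of the type used by Figalli and Zhang
\cite{FZ}.

\begin{prop}\label{pr:stab}
Let $F_j$ be exact forms on $S^3$ with $E(F_j)\to V$ and $H(F_j)\to V/2$.
Along a subsequence, $F_j=\lambda_j(B_j+\Psi_j)$, where $\lambda_j\to1$,
$B_j$ is a bubble, $E(\Psi_j)\to0$ and
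\[
\mathcal D(B_j+\Psi_j)\geq c\int_{S^3}b(B_j,\Psi_j)\,dv .
\]
\end{prop}
\begin{proof}
\emph{Compactness.} We use the method of Lions \cite{Li}, as in
\cite[\S4]{WZ2}. By Hersch's lemma we may assume, after conformal
transformations, that the measures $|F_j|^{3/2}dv$ have barycentre $0\in\R^4$.
Along a subsequence, the coexact primitives $a_j$ converge to some $a$, weakly
in $W^{1,3/2}$ and strongly in $L^{3/2}$. Put $F=da$ and $a_j'=a_j-a$.
We may assume that $|F_j|^{3/2}dv$, $|da_j'|^{3/2}dv$ and $a_j'\wedge da_j'$
converge weakly to measures $\nu$, $\nu'$ and $\sigma$.

The sharp inequality applied to $d(\varphi a_j')$, with $\varphi$ smooth, gives
$Y_0|\int\varphi^2d\sigma|\leq(\int|\varphi|^{3/2}d\nu')^{4/3}$. So $\sigma$
is carried by the atoms of $\nu'$. These are the atoms of $\nu$, with the same
masses $\nu_i$. Hence
\[
V^{4/3}=Y_0\big(H(F)+\sigma(S^3)\big)\leq E(F)^{4/3}+\sum\nu_i^{4/3},
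\qquad E(F)+\sum\nu_i\leq V .
\]
One of the numbers $E(F),\nu_i$ therefore equals $V$. By the barycentre
condition it is $E(F)$. So $F_j\to F$ strongly and $F$ is a bubble, which we
may take to be $*\xi$.

From now on we identify closed $2$-forms with divergence-free vector fields.
Let $\mathcal K$ be the tangent space at $\xi$ to the set of bubbles. It is
$L^2$-orthogonal to $\xi$, since $H$ is constant on that set. Its dimension is
$10-4=6$, since the stabiliser of $*\xi$ is $U(2)$. By the implicit function
theorem there are $\lambda_j\to1$ and conformal maps $\phi_j\to\mathrm{id}$ for
which $\Psi_j=\lambda_j^{-1}\phi_j^*F_j-\xi$ is orthogonal to
$\R\xi\oplus\mathcal K$. (The pairing of $\phi^*F$ with a smooth form is a
smooth function of $\phi$ and $F\in L^{3/2}$.) Clearly $E(\Psi_j)\to0$.

\emph{The Hessian.} Put
$e(\Psi)=|\xi+\Psi|^{3/2}-1-\frac32\langle\xi,\Psi\rangle$. This is comparable
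to $b(\xi,\Psi)$ and to $\min(|\Psi|^2,|\Psi|^{3/2})$. If $\Psi\perp\xi$, then
$H(\xi+\Psi)=V/2+H(\Psi)$, so by concavity
\begin{equation}\label{eq:De}
\mathcal D(\xi+\Psi)\geq\int e(\Psi)-\tfrac32H(\Psi).
\end{equation}
On $\xi^\perp$, the second-order term of $\mathcal D$ is $Q-\frac32H$, where
\[
Q(\Psi)=\tfrac34\int\big(|\Psi|^2-\tfrac12\langle\xi,\Psi\rangle^2\big).
\]
The form $Q-\frac32H$ is non-negative and vanishes on $\mathcal K$. We check
that its null space in $L^2$ is exactly $\mathcal K$.

Take an orthonormal frame $X_1=\xi,X_2,X_3$ of Hopf fields, with
$\curl X_i=2X_i$ and $[X_1,X_2]=-2X_3$ cyclically. If $\Psi$ is in the null
space, then $w=\Psi-\frac12\langle\xi,\Psi\rangle\xi=\sum w_iX_i$ satisfies
$\curl w=2\Psi=2(w+w_1\xi)$. Together with $\operatorname{div}\Psi=0$, this
reads
\begin{gather*}
X_2w_3-X_3w_2=2w_1,\qquad X_1w_3=X_3w_1,\qquad X_1w_2=X_2w_1,\\
2X_1w_1+X_2w_2+X_3w_3=0 .
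\end{gather*}
Applying $X_1$ to the last equation gives $(\Delta-X_1^2)w_1=4w_1$, where
$\Delta=-\sum X_i^2$. The operator $\Delta-X_1^2$ preserves each space of
spherical harmonics. It vanishes on constants and is at least $8$ in degrees
$\geq2$. So $w_1$ lies in the $4$-dimensional space of harmonics of degree one.
If $w_1=0$, then $\curl w=2w$, and $w$ is a constant combination of $X_2$ and
$X_3$. The null space thus has dimension at most $6$, and equals $\mathcal K$.

\emph{Conclusion.} Let $s_j^2=\int e(\Psi_j)$, so that $s_j\to0$. If the
estimate fails, then by (\ref{eq:De}) there is a subsequence with $s_j>0$ and
$\frac32H(\Psi_j)\geq(1-o(1))s_j^2$. Let $\Psi_j'$ equal $\Psi_j$ where
$|\Psi_j|\leq\sqrt{s_j}$, and $0$ elsewhere. Then
\[
Q(\Psi_j')\leq(1+o(1))s_j^2,\qquad
\|\Psi_j-\Psi_j'\|_{3/2}\leq C(s_j^{-1/4}s_j^2)^{2/3}=o(s_j).
\]
A weak $L^2$ limit $\Psi$ of $\Psi_j'/s_j$ is divergence-free, is orthogonal to
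$\R\xi\oplus\mathcal K$, and has $Q(\Psi)\leq1$. Extend $H$ to all vector fields
as the quadratic form of $\curl\Delta^{-1}$, with $\Delta$ now the Hodge
Laplacian. It is bounded on $L^{3/2}$ and compact on $L^2$, so
$\frac32H(\Psi)\geq1$. Thus $\Psi$ is a non-zero element of $\mathcal K$,
a contradiction.
\end{proof}

\section{The case of equality}\label{s:eq}

The idea is as follows. The product $\Hy\times S^1$, with a circle of length
$2\pi$, is conformal to the complement of a circle in $S^3$. A form violating
Theorem~\ref{th:A} must therefore be close to a bubble. Exactness forces the
flux of this bubble through $\Hy$ to be small. Shortening the circle increases
the energy of every bubble of small flux, and this gives a contradiction.

We shall use the following expansion, valid for a symmetric tensor $k$ with
$|k|\leq\frac12$:
\begin{equation}\label{eq:var}
|F|^{3/2}_{g+k}\,dv_{g+k}=\Big(|F|^{3/2}+\tfrac34\langle T(F),k\rangle
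+O(|k|^2|F|^{3/2})\Big)dv_g ,
\end{equation}
where $T(F)=|F|^{-1/2}\big({*F}\otimes{*F}-\frac13|F|^2g\big)$.

In this section $S^1=\R/2\pi\mathbb Z$, and $g_0$ is the product of the
hyperbolic metric with $dt^2$, on $\Hy\times S^1$ or on $\Sigma\times S^1$.
Norms and integrals refer to $g_0$ unless another metric is indicated, and
$E_0=E_{g_0}$. We write $dA$ for the hyperbolic area form and $D(x,r)$ for
hyperbolic discs. In polar coordinates on $\Hy$, the conformal embedding in
$S^3\subset\mathbb C^2$ is
\[
(r,\vartheta,t)\mapsto(e^{i\vartheta}\tanh r,\ e^{it}/\cosh r).
\]
It pulls $g_{\rm can}$ back to $g_0/\cosh^2r$, and we use it to orient $S^3$.

\subsection*{Bubbles in the product}

Let $B$ be a bubble and put $u=|B|^{1/2}$. Then $g_B=u^2g_0$ is a round metric
in which $B$ is dual to a unit Hopf field $\xi$. The round metrics of curvature
one conformal to $g_{\rm can}$ are
$(\sqrt{1+|v|^2}-\langle v,\cdot\rangle)^{-2}g_{\rm can}$, with $v\in\R^4$.
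It follows that
\[
u=\frac{\eps}{\cosh r_1-\kappa\cos(t-t_1)},\qquad
0<\eps\leq1,\quad\kappa=\sqrt{1-\eps^2},
\]
where $r_1$ is the distance to some $x_1\in\Hy$. We call $\eps$ the \emph{scale}
of $B$ and $p_1=(x_1,t_1)$ its \emph{centre}. With
$\varrho_1=\min(1,\operatorname{dist}(\cdot,p_1))$ we have, up to universal
constants,
\begin{equation}\label{eq:u}
u\asymp\eps e^{-r_1}(\eps+\varrho_1)^{-2}.
\end{equation}

\begin{lem}\label{le:bubble}
There is $\omega\in[-1,1]$ such that, for every $t$,
\[
\int_{\Hy\times\{t\}}B=\pi\eps^2\omega,\qquad
\int_{\Hy\times\{t\}}T(B)(\partial_t,\partial_t)\,dA
=\frac\pi{12}\eps^3(3\omega^2-1).
\]
\end{lem}
\begin{proof}
Work in $(S^3,g_B)$. The tensor $\xi\otimes\xi-\frac13g_B$ is trace-free and
divergence-free. Its contraction with the conformal field $\partial_t$ is
therefore divergence-free. The two integrals are the fluxes of $\xi$ and of
this contraction. The slices are discs with a common boundary, so the
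integrals do not depend on $t$. If $\mathbf n$ is the unit normal, they are
the integrals of $\langle\xi,\mathbf n\rangle$ and of
$u(\langle\xi,\mathbf n\rangle^2-\frac13)$ for the area element of $g_B$.

Take $t=t_1+\pi$. This slice is fixed by a reflection, so it is a cap in a great
sphere. The circle $\{r_1=\mathrm{const}\}$ has Euclidean radius
$u\sinh r_1=\sqrt{1-z^2}$, where $z=\kappa+\eps u$. Hence $z$ is the height
function, the cap is $\{z>\kappa\}$, and $u=(z-\kappa)/\eps$.

On a great sphere, $\langle\xi,\mathbf n\rangle$ is the restriction of a linear
form of norm one. Let $\omega$ be its value at the pole $z=1$. The means of
$\langle\xi,\mathbf n\rangle$ and of $\langle\xi,\mathbf n\rangle^2-\frac13$ at
height $z$ are $\omega z$ and $\frac12(3\omega^2-1)(z^2-\frac13)$. The area
element is $2\pi\,dz$, and
\[
\int_\kappa^1z\,dz=\frac{\eps^2}2,\qquad
\int_\kappa^1(z-\kappa)\Big(z^2-\frac13\Big)dz=\frac{\eps^4}{12}.\qedhere
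\]
\end{proof}

\subsection*{Cutting off an exact form}

Let $\Sigma$ be one of the surfaces of Theorem~\ref{th:A}. Its injectivity
radius is $R$, and (\ref{eq:hyp}) implies $\eta\to0$ and $R\to\infty$.

\begin{lem}\label{le:poinc}
Let $\Omega$ be either $\Sigma$ or $\Sigma\setminus D(x,r_0)$, with
$r_0+2/h_0+1<R$. If $0$ is a median of $\psi\in W^{1,3/2}(\Omega)$, then
$\int_\Omega|\psi|^{3/2}\leq C(h_0)\int_\Omega|d\psi|^{3/2}$.
\end{lem}
\begin{proof}
Let $v=(\psi_\pm)^{3/2}$. By H\"older's inequality it suffices to bound
$\int_\Omega v$ by a multiple of $K=\int_\Omega|dv|$. For $\Omega=\Sigma$ this
follows from the coarea formula and the definition of the Cheeger constant.

In the second case, let $r$ be the distance to $x$ and put $r'=r_0+2/h_0$.
Let $I$ and $J$ be the integrals of $v$ over $\{r_0<r<r'\}$ and $\{r>r'\}$.
The same argument, applied to $v\min(1,h_0(r-r_0)/2)$ extended by zero, gives
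$h_0J\leq K+h_0I/2$. Next let $\chi(r)$ decrease linearly from $1$ to $0$ on
$[r',r'+1]$. Since $\int_\Omega\operatorname{div}(\chi v\nabla r)\leq0$ and
$\operatorname{div}\nabla r=\coth r\geq1$, we get $I\leq K+J$. These two
inequalities bound $I+J$.
\end{proof}

Let $F=f\,dA+\beta\wedge dt$ be exact on $\Sigma\times S^1$, and denote means in
$t$ by a bar. Averaging a primitive shows that $\bar\beta=d\psi$ and that
$Z=\bar f\,dA$ is exact on $\Sigma$. The function $\psi$ is defined up to a
constant. Let $a^\perp$ be the $t$-dependent $1$-form on $\Sigma$ with mean zero
and $\partial_ta^\perp=\bar\beta-\beta$. Then
\[
F=da+Z,\qquad a=a^\perp+\psi\,dt ,
\]
because $F-da-Z$ is a closed multiple of $dA$ with mean zero in $t$.
For $U\subset\Sigma$, put
\[
m(U)=\int_{U\times S^1}\big(|F|^{3/2}+|a|^{3/2}\big).
\]
On each fibre, the $L^{3/2}$ norm of $F$ controls that of $a^\perp$. So for
$\Omega$ as in Lemma~\ref{le:poinc}, a suitable choice of the constant in
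$\psi$ gives
\begin{equation}\label{eq:m}
m(\Omega)\leq C\int_{\Omega\times S^1}|F|^{3/2}.
\end{equation}

If $\chi$ is a smooth function on $\Sigma$ supported in a disc of radius less
than $R$, set
\[
F_\chi=d(\chi a)+\chi Z=\chi F+d\chi\wedge a .
\]
This form is closed. We regard it as a compactly supported form on
$\Hy\times S^1$, hence as an exact form on $S^3$. Finally, fix functions
$\varphi_i$ with $\sum\varphi_i^2=1$ and $|d\varphi_i|\leq C$, supported in
unit discs $U_i\subset\Sigma$ with uniformly bounded overlap.

\begin{lem}\label{le:cut}
Let $\chi_l$ be finitely many functions as above. Suppose that
$\theta^2+\sum\chi_l^2=1$, where $\theta$ is smooth and $|d\theta|\leq10$.
Then, whatever the constant in $\psi$,
\[
\Big|H(F)-\sum_lH(F_{\chi_l})\Big|\leq C\sum_im(U_i\cap\supp\theta)^{4/3}.
\]
\end{lem}
\begin{proof}
By density we may assume that $F$ is smooth. Put
$\mathcal H=a\wedge da+2a\wedge Z$. A $1$-form $\sigma$ pulled back from a
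surface satisfies $\sigma\wedge d\sigma=0$, and $Z$ has such a primitive.
Hence $H(F)=\int\mathcal H$.

Likewise, $\chi Z$ has a primitive on $\Hy$ which is a constant multiple of
$d\vartheta$ near infinity. Its pull-back extends smoothly to $S^3$. Hence
$H(F_\chi)=\int\chi^2\mathcal H$. The difference to be estimated is therefore
$\int\theta^2\mathcal H=\sum_iH(F_{\theta\varphi_i})$. We conclude by
Theorem~\ref{th:WZ}(i), since
$E_0(F_{\theta\varphi_i})\leq Cm(U_i\cap\supp\theta)$.
\end{proof}

\begin{lem}\label{le:loc}
Let $F_j$ be exact on $\Sigma_j\times S^1$, with $H(F_j)=V/2$ and
$E_0(F_j)\leq V+o(1)$. Then all but $o(1)$ of the energy of $F_j$ lies over a
disc of radius $o(R_j)$.
\end{lem}
\begin{proof}
Use (\ref{eq:m}) with $\Omega=\Sigma$, and fix a small $\delta>0$. At most
$C/\delta$ of the discs $U_i$ have $m(U_i)\geq\delta$. We can cover these by
discs $D(z_l,\ell)$ whose doubles $D_l=D(z_l,2\ell)$ are disjoint, with
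$1/\delta\leq\ell\leq C(\delta)$. To do so, start with $\ell=1/\delta$; whenever
two doubles meet, discard one of them and multiply $\ell$ by $5$.

For $j$ large, apply Lemma~\ref{le:cut} with functions $\chi_l$ equal to $1$ near
$D(z_l,\ell)$, supported in $D_l$, and with $|d\chi_l|\leq C\delta$. The error
term is at most $C\delta^{1/3}$. If $e_l$ is the energy of $F_j$ over $D_l$, then
$E_0(F_{\chi_l})\leq e_l+C\delta\,m(D_l)$. Theorem~\ref{th:WZ}(i) gives
\[
V^{4/3}=Y_0H(F_j)\leq\sum e_l^{4/3}+C\delta^{1/3}
\leq(V+o(1))\max e_l^{1/3}+C\delta^{1/3}.
\]
So $\max e_l\geq V-C\delta^{1/3}-o(1)$. Now let $\delta$ tend to $0$ slowly as
$j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Suppose the statement fails for infinitely many $j$. We drop the index and pass
to subsequences freely. There are then metrics $g$, as close as we wish to the
product metric, and exact forms $F\neq0$ with $E_g(F)^{4/3}\leq Y_0|H(F)|$.
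After reflecting the circle and scaling $F$, we have $H(F)=V/2$ and
$E_g(F)\leq V$.

\medskip
\emph{Step 1: normalisation of the metric.}
Let $O$ be a closed ball of minimal radius containing half of the energy of $F$,
and let $p$ be its centre. In dimension three the Ricci tensor determines the
curvature, and its value at $p$ can be prescribed by a conformal change.
By comparing normal coordinates, we can therefore give $g$ the same $2$-jet at
$p$ as the product metric. The conformal factor and the diffeomorphism used are
close to $1$ and to the identity, uniformly in $p$.

Fix a smooth function $\zeta\geq0$ on $S^1$, supported in $(\pi/2,3\pi/2)$, with
$\int\zeta\,dt=1$. Parametrise the circle so that its length element is
$(1-\eta\zeta)dt$ and $p=(x,0)$. If $g$ was chosen close enough to the product,
we now have
\begin{equation}\label{eq:g}
g=g_0+k,\qquad k=-2\eta\zeta\,dt^2+h,\qquad\|h\|_{C^4}\leq C\eta^2,
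\end{equation}
and the $2$-jet of $h$ vanishes at $p$. The distance used to define $O$ is within
a factor $2$ of that of $g_0$.

Let $r$ be the distance to $x$ in $\Sigma$, and let $\tau(s)$ be the $g$-energy of
$F$ on $\{r>s\}$. By Lemma~\ref{le:loc}, the ball $O$ has radius $o(R)$ and meets
the region given by that lemma. So all but $o(1)$ of the energy lies over a disc
$D(x,o(R))$.

\medskip
\emph{Step 2: transfer to the sphere.}
By (\ref{eq:hyp}) we can choose integers $N\to\infty$ such that $r_0=R-N-1$
satisfies $r_0\geq R/2$ and $e^{-2r_0}=o(\eta)$. Then $\tau(r_0)\to0$.
Use (\ref{eq:m}) with $\Omega=\Sigma\setminus D(x,r_0)$. There is
$s\in[r_0,r_0+N-1]$ such that $m(\{s<r<s+1\})\leq C\tau(r_0)/N$.

Take $\chi$ equal to $1$ on $D(x,s)$ and supported in $D(x,s+1)$, such that $\chi$
and $\sqrt{1-\chi^2}$ are smooth with gradients at most $10$. Put $G=F_\chi$.
By Lemma~\ref{le:cut} and the choice of $s$,
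\[
H(G)=H(F)+O(\tau(r_0)^{4/3}),\qquad
E_g(G)\leq E_g(F)-\tau(s)+C\tau(r_0)/N .
\]
Consequently
\[
E_g(G)-(Y_0H(G))^{3/4}+\tau(s)\leq o(1)\,\tau(r_0).
\]
Proposition~\ref{pr:stab} applies to $G$. After dividing $F$ by a factor tending
to $1$, we have $G=B+\Psi$, with $B$ a bubble and $E_0(\Psi)\to0$. Write
$b=b(B,\Psi)$ and $\bb=\int b$. Then
\begin{equation}\label{eq:main}
c\,\bb+\tau(s)+E_g(G)-E_0(G)\leq o(1)\,\tau(r_0).
\end{equation}

Let $\eps$ and $p_1$ be the scale and centre of $B$, and let $\omega$ be given by
Lemma~\ref{le:bubble}. We have no lower bound on $\eps$, so all errors must be
measured relative to it. By (\ref{eq:u}), a ball of radius $C\eps$ about $p_1$
contains three quarters of the energy of $B$. It therefore lies over
$D(x,o(R))$ and contains more than half of the energy of $F$. So it meets $O$,
and $O$ has radius at most $C\eps$. Thus $\operatorname{dist}(p,p_1)\leq C\eps$.
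With $\varrho=\min(1,\operatorname{dist}(\cdot,p))$, we obtain on $\Hy\times S^1$
\begin{equation}\label{eq:u2}
u\asymp\eps e^{-r}(\eps+\varrho)^{-2}.
\end{equation}
Since $F=G$ on $\{r<s\}$ and $(|B|+|\Psi|)^{3/2}\leq C(u^3+b)$, it follows that
\begin{equation}\label{eq:tail}
\tau(r_0)\leq\tau(s)+C\bb+C\eps^3e^{-2r_0}=\tau(s)+C\bb+o(\eta\eps^3).
\end{equation}

\medskip
\emph{Step 3: the effect of the change of metric.}
Transfer $k$ to $\Hy\times S^1$ by (\ref{eq:g}), setting $h=0$ for $r\geq R$.
We have $|k|\leq C\eta\varrho^3$, so (\ref{eq:u2}) gives
$\int|k|^2u^3\leq C\eta^2\eps^3$. Moreover
\[
|T(G)-T(B)|\leq C(|B|+|\Psi|)^{1/2}|\Psi|\leq C(u^3+b)^{1/2}b^{1/2}.
\]
By (\ref{eq:var}) and the Cauchy--Schwarz inequality, $E_g(G)-E_0(G)$ differs from
$\frac34\int\langle T(B),k\rangle$ by at most
\[
C\eta\,\bb^{1/2}(\eps^3+\bb)^{1/2}+C\eta^2(\eps^3+\bb)=o(\bb+\eta\eps^3).
\]

We claim that $\int\langle T(B),h\rangle=O(\eta^2\eps^3)$. This integral is
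conformally invariant if $h$ is viewed as an endomorphism. We compute it in fixed
stereographic coordinates $y$ centred at $p$, such that
$\{|y|\leq1\}\subset\{\varrho<1\}$. The region $|y|>1$ contributes
$O(\eta^2\eps^3)$. For $|y|\leq1$ we have $h=h_3+O(\eta^2|y|^4)$, where $h_3$ is
a homogeneous cubic polynomial with coefficients $O(\eta^2)$.

By (\ref{eq:u2}), the bubbles $B$ written in the variable $y/\eps$ stay in a
compact family. A bubble is smooth and non-zero at $y=\infty$. Inversion then
shows that the leading term of $T(B)$ at infinity is even and of degree $-6$.
Thus, in Euclidean norms,
\[
|T(B)(y)|\leq\frac{C\eps^3}{(\eps+|y|)^6},\qquad
|T(B)(y)-T(B)(-y)|\leq\frac{C\eps^4}{(\eps+|y|)^7}.
\]
As $h_3$ is odd, the contribution of $\{|y|\leq1\}$ is bounded by
\[
C\eta^2\int_{|y|\leq1}\Big(\frac{\eps^4|y|^3}{(\eps+|y|)^7}
+\frac{\eps^3|y|^4}{(\eps+|y|)^6}\Big)dy\leq C\eta^2\eps^3 .
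\]
This proves the claim.

The contribution of $-2\eta\zeta\,dt^2$ is given by Lemma~\ref{le:bubble}.
Inserting it and (\ref{eq:tail}) in (\ref{eq:main}), we find
\begin{equation}\label{eq:final}
\frac c2\,\bb+\frac12\tau(s)+\frac\pi8\,\eta\eps^3(1-3\omega^2)
\leq o(\eta\eps^3).
\end{equation}
In particular $\bb+\tau(s)\leq C\eta\eps^3$.

\medskip
\emph{Step 4: the flux.}
Since $F$ is exact, $\int F\wedge\zeta\,dt=0$. On the other hand
$\int B\wedge\zeta\,dt=\pi\eps^2\omega$. Split both integrals at $r=s$, and put
$W=D(x,s)\times\supp\zeta$. By (\ref{eq:u2}) and H\"older's inequality,
\[
\pi\eps^2|\omega|\leq C\int_W|\Psi|+C\eps^2e^{-s}+C\tau(s)^{2/3}A^{1/3}.
\]
We have $|\Psi|\leq C(u^{1/2}b^{1/2}+b^{2/3})$ and $\int_Wu\leq C\eps R$. Hence
\[
\int_W|\Psi|\leq C(\eps R\,\bb)^{1/2}+C\bb^{2/3}A^{1/3}.
\]
Using $\bb+\tau(s)\leq C\eta\eps^3$ and dividing by $\eps^2$, we get
\[
|\omega|\leq C\big((\eta R)^{1/2}+(\eta^2A)^{1/3}+e^{-s}\big).
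\]
Since $\pi R^2\leq A$, the right-hand side tends to $0$ by (\ref{eq:hyp}).
So $\omega\to0$, which contradicts (\ref{eq:final}).
\end{proof}

\section{Strict upper bound for the conformal spectrum}\label{s:strict}

Let $M$ be as in Theorem~\ref{th:B}, and fix $o\in M$. After a conformal change
the curvature vanishes at $o$, so that $g=dy^2+O(|y|^3)$ in normal coordinates.
Put $x=y/|y|^2$, with $y$ chosen so that $x$ is positively oriented. Equip
$\hat M=M\setminus\{o\}$ with a conformal metric $\hat g$ equal to $|x|^4g$ near
$o$. On this end,
\[
\hat g=dx^2+k,\qquad k=O(|x|^{-3}).
\]
Extend $x_1,x_2,x_3$ to smooth functions on $\hat M$. Set
$\nu=dx_1\wedge dx_2\wedge dx_3$ and $\Phi_1=dx_2\wedge dx_3$, and define
$\Phi_2,\Phi_3$ cyclically. For a triple $\Psi=(d\beta_1,d\beta_2,d\beta_3)$, where
the $\beta_i$ are smooth $1$-forms with compact support in $\hat M$, define
\[
\mathfrak m(\Psi)=\int_{\hat M}\Big(\sum_i|\Phi_i+\Psi_i|^{3/2}dv-3\nu\Big).
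\]
Norms and $dv$ refer to $\hat g$. Note that $\sum T(F_i)=0$ for any three
orthogonal $2$-forms of equal length. By (\ref{eq:var}), the integrand is
therefore $O(|x|^{-6})$, and the integral converges.

The next statement plays the role of the positive mass theorem.
\begin{prop}\label{pr:mass}
If $(M,g)$ is not conformally equivalent to the round sphere, then
$\mathfrak m(\Psi)<0$ for some such $\Psi$.
\end{prop}
\begin{proof}
By Stokes' theorem, $\mathfrak m(\Psi)=\int\Lambda$, where
\[
\Lambda=\sum_i\Big(|\Phi_i+\Psi_i|^{3/2}dv-\tfrac32dx_i\wedge\Psi_i\Big)-3\nu .
\]
Put $w=(1+|x|)^{-6}$ and $b=\min(|\Psi|^2,|\Psi|^{3/2})$. On the end we have
$|\Phi_i|^{-1/2}{*\Phi_i}=dx_i+O(w^{1/2})$. Expanding about $\Phi_i$ and using
Young's inequality gives
\[
(c\,b-Cw)\,dv\leq\Lambda\leq C(b+w)\,dv .
\]
These bounds are also clear on any compact set. So $\int\Lambda$ defines a convex,
continuous and coercive extension of $\mathfrak m$ to the closure of our triples
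in $L^2+L^{3/2}$. This space is reflexive, with dual $L^2\cap L^3$. Let $\Psi$ be
a minimiser in the closure. It suffices to show that $\mathfrak m(\Psi)<0$.

Set $G_i=\Phi_i+\Psi_i$, $\alpha_i=|G_i|^{-1/2}{*G_i}$ and
$\gamma_i=\alpha_i-dx_i$. Then
$|\gamma_i|\leq C(\min(|\Psi|,|\Psi|^{1/2})+w^{1/2})$, so
$\gamma_i\in L^2\cap L^3$. The Euler--Lagrange equation says that
$\int\gamma_i\wedge d\beta=0$ for every compactly supported $\beta$. Thus
$\gamma_i$ is closed, and $\int\gamma_i\wedge\Psi_i=0$ by density. From
$|G_i|^{3/2}dv=\frac32\alpha_i\wedge G_i-\frac12|\alpha_i|^3dv$ we obtain the
pointwise identity
\begin{multline*}
\tfrac23\Lambda=\alpha_1\wedge\alpha_2\wedge\alpha_3
-\tfrac13\sum_i|\alpha_i|^3dv+\sum_i\gamma_i\wedge\Psi_i\\
-\sum_{\rm cyclic}dx_1\wedge\gamma_2\wedge\gamma_3
-\gamma_1\wedge\gamma_2\wedge\gamma_3 .
\end{multline*}

The last two terms have integral zero. Indeed, on the simply connected end,
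$\gamma_i=df_i$. Subtract from $f_i$ its mean on $\{L<|x|<2L\}$ and cut it off
on this annulus. By the Poincar\'e inequality, the resulting closed compactly
supported forms converge to $\gamma_i$ in $L^2\cap L^3$ as $L\to\infty$. So we may
assume that the $\gamma_i$ have compact support. Then
$\int dx_1\wedge\gamma_2\wedge\gamma_3=0$ by Stokes' theorem. The integral
$\int\gamma_1\wedge\gamma_2\wedge\gamma_3$ is a triple cup product in $M$, and
vanishes by hypothesis. Therefore
\[
\mathfrak m(\Psi)=-\frac32\int_{\hat M}\Big(\frac13\sum_i|\alpha_i|^3dv
-\alpha_1\wedge\alpha_2\wedge\alpha_3\Big).
\]
The integrand is non-negative, by Hadamard's inequality and the inequality of
arithmetic and geometric means.

Suppose that it vanishes. Then at almost every point the $\alpha_i$ are all zero,
or form a direct orthogonal basis of forms of equal length. They are closed, so
on the universal cover of $\hat M$ they are the components of $dU$ for a
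non-constant map $U\in W^{1,3}_{\rm loc}$ into $\R^3$. This map is
$1$-quasiregular. A non-constant $1$-quasiregular map between smooth Riemannian
manifolds of dimension at least $3$ is a smooth conformal local diffeomorphism
\cite[Theorem~4.4]{LS}. Hence $\sum\alpha_i^2$ is a flat conformal metric on
$\hat M$.

The Cotton tensor then vanishes on all of $M$, so there is a conformal chart at
$o$. By Liouville's theorem, $U$ is a M\"obius map in the punctured chart. It
sends $o$ to $\infty$, because $\alpha_i\notin L^3$ on the end. So the flat metric
is complete, and its end is isometric to the complement of a ball in $\R^3$.
By the equality case in Bishop's volume comparison, $\hat M$ is Euclidean space.
Then $U$ extends to a conformal diffeomorphism $M\to S^3$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Reversing the orientation exchanges $Y_+$ and $Y_-$, so we treat $Y_+$. Choose
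smooth compactly supported $\beta_i$ with $\mathfrak m(\Psi)<0$.

By stereographic projection, an orthonormal frame of Hopf fields gives three
multiples of bubbles $B_1,B_2,B_3$ on $\R^3$ with $B_i(0)=\Phi_i$. They are
bounded, and at each point they are orthogonal and of equal length. Let
$B_i^\eps$ be the form with coefficients $B_i(\eps x)$. For some $e_0>0$,
\[
E(B_i^\eps)=\eps^{-3}e_0,\qquad Y_0H(B_i^\eps)=\eps^{-4}e_0^{4/3}.
\]
Choose a primitive of $B_i$ which is smooth on $S^3$ and is given near $0$ by the
radial homotopy formula. Rescaling it gives primitives $a_i^\eps$ of $B_i^\eps$
which converge in $C^\infty_{\rm loc}(\R^3)$ as $\eps\to0$. The limits are
$a_1^0=\frac12(x_2dx_3-x_3dx_2)$ and its cyclic analogues, and these expressions
make sense on all of $\hat M$.

Let $\chi$ be a cut-off function supported in the end and equal to $1$ near
infinity. Define
\[
F_i^\eps=d\big(a_i^0+\beta_i+\chi(a_i^\eps-a_i^0)\big).
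\]
On a fixed region $\{|x|>L\}$ this primitive equals $a_i^\eps$, so it extends
smoothly to $M$. On the compact complement $M_L$ of that region it converges
smoothly to $a_i^0+\beta_i$. Hence $H(F_i^\eps)=H(B_i^\eps)+O(1)$, and
\[
(Y_0H(F_i^\eps))^{3/4}=\eps^{-3}e_0+O(\eps).
\]

We now add the three energies. On $\{|x|>L\}$ we have $\sum T(B_i^\eps)=0$.
By (\ref{eq:var}), the total energy densities for $\hat g$ and for $dx^2$ differ
there by $O(|x|^{-6})$, uniformly in $\eps$. Moreover, by Stokes' theorem,
$\int_{M_L}\nu$ is the volume of the Euclidean ball of radius $L$. Dominated
convergence gives $\sum_iE_g(F_i^\eps)-3\eps^{-3}e_0\to\mathfrak m(\Psi)$.
Therefore
\[
\sum_{i=1}^3\Big(E_g(F_i^\eps)-(Y_0H(F_i^\eps))^{3/4}\Big)
\longrightarrow\mathfrak m(\Psi)<0 .
\]
For small $\eps$ one of the three terms is negative, so $Y_+<Y_0$. The statement
about $\mu_1^c$ follows from (\ref{eq:muY}).
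\end{proof}

\end{document}
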